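\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sm}{\mathcal{S}_m}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}

\title{Spheres of least total curvature in compact manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize the scale invariant energy $\int|A|^m$ among immersed $m$-spheres in a compact Riemannian $n$-manifold. For $m=2$, $n=3$, Kuwert, Mondino and Schygulla found a minimizer whenever the infimum lies below the energy of a round sphere and some minimizing sequence has bounded area. We determine all pairs $(m,n)$ for which this principle holds. For $m\ge3$ it holds in every codimension, the minimizer being a $C^{1,\alpha}$ immersed homotopy sphere. In particular, minimizers exist in every compact manifold of positive sectional curvature. For $m=2$ the principle fails in every dimension $n\ge4$: there are smooth metrics for which a branch point forms and the infimum is not attained.
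\end{abstract}

\centerline{{\bf AMS subject classification:} 53C42, 49Q10, 58E99, 53C21}

\section{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $n$, and let $2\le m<n$. The total curvature of an immersion $f:\Sigma\to M$ of a closed $m$-manifold is
\[
E(f)=\int_\Sigma|A|^m\,d\mu ,
\]
where $A$ is the second fundamental form and $\mu$ the induced measure. The energy is scale invariant and vanishes exactly on totally geodesic immersions. A round $m$-sphere in Euclidean space has energy $\gamma_m=m^{m/2}\mathcal H^m(\Sp^m)$, so $\gamma_2=8\pi$.

We denote by $\Sm$ the class of immersions of homotopy $m$-spheres into $M$ which are locally graphs of $C^1\cap W^{2,m}$ functions, and put $\beta=\inf_{\Sm}E$. Smooth immersions are dense in $\Sm$, with convergence of energy and volume, so they give the same infimum. A homotopy $m$-sphere is homeomorphic to $\Sp^m$, and diffeomorphic to it if $m\in\{2,3,5,6\}$.

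Kuwert, Mondino and Schygulla \cite{KMS} proved that $\beta$ is attained if $m=2$, $n=3$ and the sectional curvature is positive. (Their energy is $E/2$.) They note that the proof uses only the following two facts.
\begin{itemize}
\item[(E)] $\beta<\gamma_m$.
\item[(V)] The volume is bounded along some minimizing sequence.
\end{itemize}
Their argument is confined to surfaces, and they point out that their exclusion of branch points is confined to codimension one. We show that the first restriction can be removed and the second cannot.

\begin{thm}\label{thm:pos}
Let $M$ be closed with positive sectional curvature, and let $3\le m<n$. Then $E$ has a minimizer in $\Sm$ which is an immersion of class $C^{1,\alpha}$, for some $\alpha>0$.
\end{thm}

This is a special case of the next result.

\begin{thm}\label{thm:gen}
Let $M$ be closed, let $3\le m<n$, and assume {\rm(E)}. Assume also either {\rm(V)} or
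\begin{itemize}
\item[\rm(T)] every complete, connected, totally geodesic immersion of an $m$-manifold into $M$ has compact domain.
\end{itemize}
Then $E$ has a minimizer in $\Sm$ which is an immersion of class $C^{1,\alpha}$, for some $\alpha>0$.
\end{thm}

Condition (E) holds if the scalar curvature is positive at one point (Lemma \ref{lem:small}). Condition (T) holds for positive sectional curvature by the Bonnet--Myers theorem, and for generic metrics by \cite{MW}. For surfaces in higher codimension the answer is the opposite.

\begin{thm}\label{thm:cex}
Let $M$ be $\mathbb{CP}^2$ or any closed manifold of dimension at least five, let $m=2$ and $0<\kappa<4\pi$. There is a smooth metric on $M$ for which $4\pi<\beta<4\pi+\kappa$ and {\rm(V)} holds, but $E$ has no minimizer in $\mathcal S_2$.
\end{thm}

Together with \cite{KMS} this covers all dimensions.

\begin{cor}
Let $2\le m<n$. Conditions {\rm(E)} and {\rm(V)} imply the existence of a minimizer in every closed Riemannian $n$-manifold if and only if $m\ge3$ or $n=3$.
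\end{cor}

Three questions are not settled here. For $m\ge3$ the integrand degenerates where $A=0$, and we do not prove regularity beyond $C^{1,\alpha}\cap W^{2,m}$. For $m=4$ and $m\ge7$ we do not determine the smooth structure of the minimizing sphere. Finally, the metrics of Theorem \ref{thm:cex} are not positively curved, so the analogue of Theorem \ref{thm:pos} for $m=2$, $n\ge4$ remains open.

\medskip
The direct method for $m=2$ goes back to Simon \cite{Si}. In higher codimension, Mondino and Rivi\`ere \cite{MR} minimized $E$ among \emph{branched} spheres. Theorem \ref{thm:cex} shows that (E) and (V) do not allow one to stay among immersions. Bangert and Kuwert \cite{BK} derived area bounds for surfaces from the absence of totally geodesic ones. For exponents $p>m$, bounds on the volume and on $\int|A|^p$ give compactness by Langer \cite{La} and Breuning \cite{Br}, and Mondino \cite{Mo} obtained minimizing varifolds. At the critical exponent $p=m$ this compactness is lost. Recent work on critical problems in higher dimensions \cite{MaR,BLMR,Lan} concerns energies which also control derivatives of $A$.

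Several of our tools are borrowed. We approximate from supercritical exponents in the manner of Sacks and Uhlenbeck \cite{SU}, as was done for curvature energies in \cite{KLL}. Comparison with a disc followed by hole-filling is Simon's method \cite{Si}. The use of totally geodesic limits to bound the volume follows \cite{Mo,BK}. That the simple connectivity of $\Sp^{m-1}$ forces multiplicity one is familiar from ends of minimal submanifolds \cite{Sc,An}.

\medskip
The paper is organized as follows. Section 2 contains the global estimates and introduces minimizers of approximating energies. In Section 3 we show that for $m\ge3$ their curvature cannot concentrate: a point of concentration would be surrounded by an almost flat annulus of multiplicity one, and the inside could be replaced by a disc. For $m=2$ the annulus may be a double cover. In $\mathbb C^2$ such an annulus is filled by the parabola $(z^2,tz)$ at the cost $4\pi=\gamma_2/2$, which (E) does not exclude. In Section 4 we construct a metric for which this degeneration is optimal. We start with a cuspidal sphere of small energy and choose a conformal factor which makes every immersed competitor strictly more expensive than the resolutions of the cusp are in the limit. The Appendix collects auxiliary results.

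\section{Global bounds and approximating minimizers}

We fix an isometric embedding $M\subset\R^N$. We write $H=\frac1m\operatorname{tr}A$, and $\bar A,\bar H$ for the corresponding quantities in $\R^N$. Thus
\begin{equation}\label{eq:AA}
|A|\le|\bar A|\le|A|+C .
\end{equation}

\begin{lem}\label{lem:small}
If the scalar curvature of $M$ is positive at some point $x$, then $\beta<\gamma_m$.
\end{lem}

\begin{proof}
By averaging, there is an $(m+1)$-dimensional subspace $V\subset T_xM$ with $R_V=\sum_{i\ne j}K^M(e_i,e_j)>0$, where $(e_i)$ is an orthonormal basis of $V$. The second fundamental form of $\exp_xV$ vanishes at $x$, so its scalar curvature there is $R_V$. Let $\mathrm{Ric}$ be its Ricci tensor at $x$. On its geodesic sphere of radius $\rho$, the standard expansions give
\[
|A|^2=\frac m{\rho^2}-\frac23\mathrm{Ric}(\theta,\theta)+O(\rho),\qquad
d\mu=\rho^m\Big(1-\frac{\rho^2}6\mathrm{Ric}(\theta,\theta)+O(\rho^3)\Big)d\theta .
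\]
The components of $A$ normal to $\exp_xV$ are $O(\rho)$ and are contained in the error term. Hence
$E=\gamma_m\big(1-\frac{R_V}{2(m+1)}\rho^2+O(\rho^3)\big)$.
\end{proof}

\begin{lem}\label{lem:diam}
For each $\delta>0$ there is $r>0$ such that every $f\in\Sm$ with $E(f)\le\gamma_m-\delta$ has diameter greater than $r$ in $\R^N$.
\end{lem}

\begin{proof}
Suppose that the diameter is at most $r$, and let $x_0\in f(\Sigma)$. From $\mu(\Sigma)=-\int\langle\bar H,f-x_0\rangle\,d\mu$ we get $\mu(\Sigma)^{1/m}\le r\|\bar A\|_{L^m}$. So \eqref{eq:AA} gives $\|A\|_{L^m}\ge(1-Cr)\|\bar A\|_{L^m}$. Chen's inequality $\int|\bar H|^m\ge\mathcal H^m(\Sp^m)$, see \cite{Ch}, implies $\int|\bar A|^m\ge\gamma_m$. This is a contradiction for small $r$.
\end{proof}

Now assume the hypotheses of Theorem \ref{thm:gen}. If (V) holds, let $V_0$ exceed the volumes along a minimizing sequence by one, and put $\phi(t)=\max(t-V_0,0)$. Otherwise put $\phi=0$. For $m<p\le m+1$ define
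\[
E_p(f)=\int_\Sigma\Big(\frac mp|A|^p+1-\frac mp\Big)d\mu+\phi(\mu(\Sigma)) .
\]

\begin{pro}\label{pro:fp}
The functional $E_p$ has a minimizer $f_p:\Sigma_p\to M$ in $\Sm$. It is of class $W^{2,p}$, and
\[
E(f_p)\le E_p(f_p)\le\beta+o(1)\qquad\text{as }p\searrow m .
\]
\end{pro}

\begin{proof}
For fixed $p$, the functional bounds the volume and $\|\bar A\|_{L^p}$. A minimizer therefore exists by Theorem \ref{thm:cpt}(i) and lower semicontinuity. Young's inequality gives $E\le E_p$. For a smooth $f$ with $\phi(\mu(\Sigma))=0$ we have $E_p(f)\to E(f)$, and such $f$ have energies arbitrarily close to $\beta$.
\end{proof}

\section{Proof of Theorems \ref{thm:pos} and \ref{thm:gen}}

Fix $\delta>0$ with $\beta<\gamma_m-\delta$, and consider only those $p$ for which $E_p(f_p)\le\gamma_m-\delta$. Write $f=f_p$, $\Sigma=\Sigma_p$ and
\[
\nu(X)=\int_X|A|^p\,d\mu,\qquad\text{so that}\quad\nu(\Sigma)\le2\gamma_m .
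\]
Let $P(y)$ be the orthogonal projection of $\R^N$ onto the tangent plane at $y\in\Sigma$. Let $d$ be the intrinsic distance and $\B_r(y)$ the intrinsic balls. No constant in this section depends on $p$ or on $\mu(\Sigma)$.

Minimality enters only through the following comparison.

\begin{lem}\label{lem:fill}
There are $\eta\in(0,\frac1{10})$ and $r_0\in(0,1)$ with the following property. Let $s\le r_0$. Suppose that $f$ maps $Z\subset\Sigma$ bijectively onto the graph of a function $u$ over an annulus $\overline B_{2s}\setminus B_s$ in an affine $m$-plane, with $|Du|\le2\eta$. Suppose that the outer boundary of $Z$ bounds a region $X$ with $Z\subset X\subset\Sigma$. Then
\[
\nu(X)\le C\big(\nu(Z)+s^m\big).
\]
\end{lem}

\begin{proof}
Let $l$ be the affine function for which $u-l$ and $Du-Dl$ have mean zero on the annulus. Let $\zeta$ be a standard cutoff, zero near $\overline B_s$ and one near $\partial B_{2s}$. Put $v=l+\zeta(u-l)$ on $B_{2s}$. Then $|Dv|\le C\eta$. By Poincar\'e's inequality and \eqref{eq:AA},
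\[
\int_{B_{2s}}|D^2v|^p\le C\int_{B_{2s}\setminus B_s}|D^2u|^p\le C(\nu(Z)+s^m).
\]
The graph of $v$ lies within $Cs$ of a point of $M$, and its tangent planes are within $C\eta$ of a plane tangent to $M$ at that point. For small $\eta$ and $r_0$, its nearest point projection to $M$ is thus an immersed disc with
$\int(1+|A|^p)\le C(\nu(Z)+s^m)$. This disc agrees with $f$ near its boundary.

Replace $X$ by the disc. The new manifold is a connected summand of $\Sigma$, hence a homotopy sphere. Its volume exceeds $\mu(\Sigma)$ by at most $Cs^m$, and $\phi$ is nondecreasing and $1$-Lipschitz. The claim follows by comparing the values of $E_p$.
\end{proof}

By a \emph{chart} we mean a graph representation as in Lemma \ref{lem:chart}, with slope at most $2\eta$. Consider a chart over $B_\rho$, $\rho\le r_0$, with image $X$. For $B_{2s}(z)\subset B_\rho$ put $\mathcal E(s)=\int_{B_s(z)}(1+|A|^p)$. Lemma \ref{lem:fill} gives $\mathcal E(s)\le C(\mathcal E(2s)-\mathcal E(s))$. So $\mathcal E(s)\le\theta\mathcal E(2s)$ for a fixed $\theta<1$. By iteration and H\"older's inequality, there is $\alpha>0$ such that
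\[
\int_{B_s(z)}|D^2u|\le Cs^{m-1}(s/\rho)^\alpha(\rho^m+\nu(X))^{1/p}\qquad\text{for }z\in B_{\rho/2},\ s\le\rho/2 .
\]
Here we used $s^{1-m/p}\le1$. Morrey's lemma \cite[Theorem 7.19]{GT} yields
\begin{equation}\label{eq:morrey}
\osc_{B_s}Du\le C(s/\rho)^\alpha(\rho^m+\nu(X))^{1/p}\qquad\text{for }s\le\rho/4 .
\end{equation}
The next lemma removes the assumption that a chart is given.

\begin{lem}\label{lem:eps}
There is $\ve_0\in(0,1)$ such that, if $\rho\le r_0$ and $\rho^m+\nu(\B_\rho(x))\le\ve\le\ve_0$, then
\[
|P(y)-P(y')|\le C\ve^{\frac1{m+1}}\big(d(y,y')/\rho\big)^\alpha\le\eta\qquad\text{for }y,y'\in\B_{\rho/2}(x).
\]
\end{lem}

\begin{proof}
Let $r(y)$ be the largest $r\le\rho$ such that $|P-P(y)|\le\eta$ on $\B_r(y)$. Since $P$ is uniformly continuous,
\[
k=\inf_{y\in\B_\rho(x)}\frac{r(y)}{\rho-d(x,y)}>0 .
\]
Suppose $k<\frac18$. Choose $y$ with $r:=r(y)<\min(2k,\frac18)(\rho-d(x,y))$. Every $y'\in\B_{2r}(y)$ satisfies $\rho-d(x,y')\ge\frac34(\rho-d(x,y))$, and therefore $r(y')\ge\frac38r$. So there is a chart over $B_{r/8}$ centered at $y'$, with image in $\B_\rho(x)$. By \eqref{eq:morrey}, the oscillation of $P$ on $\B_{r/32}(y')$ is at most $C\ve^{1/(m+1)}$. Summing along shortest paths from $y$, we find $|P-P(y)|\le\eta$ on $\B_{2r}(y)$ if $\ve_0$ is small. This contradicts the definition of $r(y)$.

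Hence $r(y)\ge\rho/16$ on $\B_{\rho/2}(x)$. For nearby points the claim is now \eqref{eq:morrey}. For the others it follows by summing along paths through $x$.
\end{proof}

The following step is the only one which needs $m\ge3$.

\begin{pro}\label{pro:noconc}
There is $r_1\in(0,r_0]$ such that $r_1^m+\nu(\B_{r_1}(x))\le\ve_0$ for all $x\in\Sigma$.
\end{pro}

\begin{proof}
Put $K=10^4$, and let $\ve>0$ be a small constant. Choose $r_*\le r_0$ with $r_*^m\le\ve$, so small that $\Sigma$ has diameter greater than $2r_*$ (Lemma \ref{lem:diam}). Write $d(y)=d(x,y)$. Among the radii $R=K^{-2i-1}r_*$ with $0\le i\le2\gamma_m/\ve$, there is one for which
\[
\nu(\{R/K<d<KR\})\le\ve .
\]
Lemma \ref{lem:eps} gives
\begin{equation}\label{eq:flat}
\osc_{\B_{d(y)/4}(y)}P\le\tau:=C\ve^{\frac1{m+1}}\qquad\text{whenever }2R/K\le d(y)\le KR/2 .
\end{equation}

\emph{Step 1.} Let $R/8\le d(y)\le8R$ and $w=f(y)-f(x)$. We claim that for small $\ve$
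\begin{equation}\label{eq:radial}
|w-P(y)w|\le0.01\,d(y),\qquad|w|\ge0.99\,d(y).
\end{equation}
Let $\gamma$ be a shortest path from $x$ to $y$, parametrized by arclength. Put $c=f\circ\gamma$ and $t_0=2R/K\le16d(y)/K$. By \eqref{eq:flat}, $|P(\gamma(t))-P(y)|\le C\tau$ for $t\ge t_0$. Integrating $c'$ gives $|w-P(y)w|\le t_0+C\tau d(y)$, which proves the first inequality.

For the second, divide $[t_0,d(y)]$ by a geometric progression $(t_i)$ with ratio between $1.01$ and $1.02$. The number of intervals is bounded. Any three consecutive points $\gamma(t_i)$ lie in a chart of slope at most $2\tau$. There the intrinsic distance is at most $1+C\tau$ times the Euclidean one. As $\gamma$ is a shortest path,
\[
|c(t_j)-c(t_i)|\ge(1-C\tau)(t_j-t_i)\qquad\text{for }j=i+1,\ i+2 .
\]
Consecutive chords therefore form an angle of at most $C\sqrt\tau$, and so do any two chords. Thus $|w|\ge(1-C\tau)(d(y)-t_0)-t_0$, and \eqref{eq:radial} follows.

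\emph{Step 2.} Choose $y_0$ with $d(y_0)=R$. Let $T$ be the tangent plane at $y_0$ and define
\[
\Pi:\Sigma\to T,\qquad\Pi(y)=P(y_0)(f(y)-f(x)).
\]
Along any path from $y_0$ of length at most $20R$ in $\{R/8<d<8R\}$, we have $|P-P(y_0)|\le C\tau$. At the points of such a path, $\Pi$ is an almost isometric local diffeomorphism, and $0.97\,d\le|\Pi|\le d$ by \eqref{eq:radial}. Consequently every path of length at most $16R$ in the annulus
\[
\Omega=\{z\in T:R/4<|z|<4R\}
\]
which starts at $z_0=\Pi(y_0)$ has a unique lift starting at $y_0$. Indeed the lift cannot reach $\{d=R/8\}$ or $\{d=8R\}$.

Join $z_0$ to $z\in\Omega$ by a radial segment followed by a shortest great circle arc, and let $s(z)$ be the endpoint of the lift. The arc is unique unless $z$ lies on the ray opposite to $z_0$. In that case the arcs are parametrized by $\Sp^{m-2}$, and the endpoint of the lift is a locally constant function of the arc. \emph{Since $m\ge3$, the sphere $\Sp^{m-2}$ is connected}, so the endpoint is well defined. We obtain a continuous map $s:\Omega\to\Sigma$ with $\Pi\circ s=\mathrm{id}$. Hence $f$ maps $s(\Omega)$ bijectively onto a graph over $\Omega$ of slope at most $C\tau$.

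\emph{Step 3.} The two-sided sphere $S=s(\partial B_{2R})$ separates the homotopy sphere $\Sigma$. Let $X$ be the side containing $s(\Omega\cap B_{2R})$. The ball $\B_R(x)$ is connected, misses $S$, and contains $s(\partial B_{R/2})$. So it lies in $X$. Lemma \ref{lem:fill}, applied to $Z=s(\overline B_{2R}\setminus B_R)$, gives $\nu(\B_R(x))\le C\ve$. We now fix $\ve$ with $(C+1)\ve\le\ve_0$. As $R\ge K^{-1-4\gamma_m/\ve}r_*$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:pos} and \ref{thm:gen}]
By Proposition \ref{pro:noconc} and Lemma \ref{lem:eps}, every point of $\Sigma_p$ is the center of a chart of fixed radius with a fixed $C^{1,\alpha}$ bound. So Theorem \ref{thm:cpt}(ii) applies to any sequence $p\searrow m$.

We claim that the volumes are bounded. If (V) holds, this follows from the choice of $\phi$. Otherwise (T) holds. Suppose that $\mu(\Sigma_p)\to\infty$ along a sequence. The uniform charts imply $\mu(\B_D(y))\le C(D)$ for all $y$ and $D$. By Fubini's theorem,
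\[
\int_{\Sigma_p}\nu(\B_D(x))\,d\mu(x)=\int_{\Sigma_p}\mu(\B_D(y))\,d\nu(y)\le2\gamma_mC(D).
\]
A diagonal argument gives points $x_p$ with $\nu(\B_D(x_p))\to0$ for every $D$. The pointed limit at $x_p$ is complete and has $A=0$. In a chart this equation expresses $D^2u$ as a smooth function of $(z,u,Du)$, so the limit is smooth and totally geodesic. By (T) it is compact. Then the $\Sigma_p$ converge to it as closed manifolds, and their volumes are bounded. This is a contradiction.

Thus a subsequence of the $f_p$ converges in $C^1$ to a $C^{1,\alpha}$ immersion $f$ of a homotopy sphere. In charts the convergence is also weak in $W^{2,m}$. Lower semicontinuity and Proposition \ref{pro:fp} give $f\in\Sm$ and $E(f)\le\beta$. This proves Theorem \ref{thm:gen}. Theorem \ref{thm:pos} follows from Lemma \ref{lem:small} and the Bonnet--Myers theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:cex}}

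Now $m=2$. The metric will be $h=e^{2\omega}h_0$. All geometric quantities refer to $h_0$ unless marked otherwise, and $(M,h_0)$ is embedded isometrically in $\R^N$. We write $K^0$ for the sectional curvature of $h_0$, regarded as a function on $2$-planes $T$, and $\perp$ for the component normal to $T$. We also view $\mu$ as a measure on $M$.

The integral of the squared tracefree part of $A$ is conformally invariant. With the Gauss equation and the Gauss--Bonnet theorem, this gives for every $f\in\mathcal S_2$
\begin{equation}\label{eq:F}
F(f):=\tfrac12E_h(f)+4\pi=\int\big(K^0+|H|^2+|H-\nabla^\perp\omega|^2\big)\,d\mu .
\end{equation}
In particular,
\begin{equation}\label{eq:Flow}
F(f)\ge\int\big(K^0+\tfrac12|H|^2+\tfrac13|\nabla^\perp\omega|^2\big)\,d\mu .
\end{equation}
Put $\N=\int(1+|A|^2)\,d\mu$. We shall use the first variation formula $\int(\diver_TZ+2\langle H,Z\rangle)\,d\mu=0$, and two consequences of Simon's monotonicity formula (see \cite{Si} and \cite[Section 2]{KMS}):
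\begin{equation}\label{eq:mono}
\mu(B_r(y))\le C\N r^2,\qquad1\le C\Big(\frac{\mu(B_r(x))}{r^2}+\int_{B_r(x)}|H|^2\,d\mu\Big).
\end{equation}
Here $y$ is arbitrary, $x$ lies on the surface, and $r$ is small in the second inequality.

\subsection{A cuspidal sphere}

For $\delta>0$, choose a smooth injective map $f_0:\Sp^2=\mathbb C\cup\{\infty\}\to M$ which is an immersion away from $0$ and satisfies
\[
f_0(z)=(z^2,\delta z^3,0)\in\mathbb C^2\times\R^{n-4}\qquad\text{for }|z|\le9
\]
in some coordinate chart. In $\mathbb{CP}^2$ we take the cuspidal cubic. For $n\ge5$ such a map exists by general position. Put
\[
\Gamma=f_0(\Sp^2),\qquad\Gamma_r=f_0(\{r<|z|\le\infty\}).
\]

\begin{lem}\label{lem:model}
For small $\delta$ there is a metric $h_0$, Euclidean near $\Gamma\setminus\Gamma_7$, with the following properties.
\begin{itemize}
\item[\rm(i)] $\Gamma$ is minimal.
\item[\rm(ii)] $\Gamma$ is critical for $\int K^0\,d\mu$ under variations supported away from the cusp.
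\item[\rm(iii)] $F_0:=\int_\Gamma K^0\,d\mu$ satisfies $6\pi<F_0<6\pi+\kappa/2$.
\end{itemize}
\end{lem}

\begin{proof}
Start with any metric which is Euclidean near $\Gamma\setminus\Gamma_9$. On this part $\Gamma$ is a complex curve. So $A$ is tracefree there, it is nonzero for $z\ne0$, and $\int|A|^2=O(\delta^2)$.

Use Fermi coordinates $(x,y)$ along $\Gamma_7$, where $y$ is the normal variable. Adding $-2\langle S_{ij}(x),y\rangle\,dx^idx^j$ to the metric, cut off in $y$, changes $A$ by $S$ and keeps the induced metric. We may thus prescribe $A$ on $\Gamma_8$. Tracefree forms make up a bundle of rank $2(n-2)>2$, so we can extend $A$ over this disc without zeros. After multiplying by a positive function, we also have $\int_\Gamma|A|^2<\kappa$. This gives (i).

Let $\mathcal W$ be the Euler--Lagrange operator of $\int|A|^2$ on $\Gamma$. By the Gauss equation, $\int|A|^2$ and $\int(4|H|^2+2K^0)$ have the same first variation. Since $H=0$, property (ii) is equivalent to $\mathcal W=0$, and $\mathcal W$ is supported in $\overline{\Gamma}_8$.

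Now add to the metric a tensor $Q_{ij}(x)(y,y)\,dx^idx^j$, quadratic in $y$ and again cut off. This changes neither the induced metric of $\Gamma$ nor $A$. On the normal graph of $tu$ it changes $A_{ij}$ by $-tQ_{ij}(u,\cdot)+O(t^2)$. Hence, in an orthonormal frame, $\mathcal W$ changes by $-2\sum Q_{ij}(A_{ij},\cdot)$. As $A\ne0$, this linear function of $Q$ maps onto the normal space. So we can choose a smooth $Q$, supported in $\overline\Gamma_8$, which makes $\mathcal W=0$.

Finally, $f_0$ has one simple branch point, so the Gauss curvature of $\Gamma$ has integral $6\pi$. The Gauss equation gives $F_0=6\pi+\frac12\int_\Gamma|A|^2$, which is (iii).
\end{proof}

From now on $d$ denotes the distance to $\Gamma$. Put $q=d^2$ and $U=\{d<d_0\}$, with $d_0$ small. A point lies \emph{over} $\Gamma_r$ if its nearest point in $\Gamma$ belongs to $\Gamma_r$. Near $\overline\Gamma_1$, the nearest point projection $\pi$ and the function $q$ are smooth. We take $d_0$ so small that the part of $U$ not over $\Gamma_7$ is Euclidean. Functions on $\Gamma$ are extended by composition with $\pi$.

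For a plane $T$ at a point over $\Gamma_1$, let $J$ be the absolute Jacobian of $\pi$ on $T$. Let $\tau$ be the Hilbert--Schmidt norm of the projection of $T$ to the normal space of $\Gamma$, transported along the normal geodesic. Fix smooth nonnegative functions $\chi_1,\chi_2,\ell$ on $\Gamma$ with
\[
\spt\chi_1\subset\Gamma_1,\quad\chi_1=1\text{ on }\Gamma_2,\qquad
\spt\chi_2\subset\Gamma_3,\quad\chi_2=1\text{ on }\Gamma_4,
\]
\[
\spt\ell\subset\Gamma_4,\qquad\ell>0\text{ on }\overline\Gamma_5,\qquad\int_\Gamma\ell\,d\mu=F_0 .
\]
Let $U_i$ be the part of $U$ over $\spt\chi_i$. The next lemma is a calibration inequality, obtained from null Lagrangians as in classical field theory.

\begin{lem}\label{lem:cal}
For small $d_0$ there are constants $\Lambda,C$ such that, for $i=1,2$ and all $f\in\mathcal S_2$,
\[
\int\big(K^0+\tfrac14|H|^2\big)d\mu+\frac{\Lambda^2}3\int_{U_i}|\nabla^\perp q|^2d\mu
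\ \ge\ \int_U\big(\ell J+\chi_i^2(\tau^2+d^2)\big)d\mu-C\mu(M\setminus U).
\]
\end{lem}

\begin{proof}
On $\Gamma$ the function $K^0-\ell$ has compact support in the disc $\Gamma_4$, and its integral is zero. So it equals $\diver_\Gamma Y_0$ for a tangent field $Y_0$ with compact support in $\Gamma_4$. Extend $Y_0$ by parallel transport along normal geodesics. Then
\[
L=K^0-\ell J-\diver_TY_0
\]
vanishes on the tangent planes of $\Gamma$. On the normal graph of $tu$ we have
\[
L=t\Big(\langle a,u\rangle+\sum_k\langle b_k,\nabla_ku\rangle\Big)+O(t^2),
\]
with coefficients supported in $\Gamma_4$. The integral of $L$ over this graph is $O(t^2)$. Indeed $\Gamma$ is critical for $\int K^0$, the integral of $\ell J$ is constant, and $\int\diver_TY_0=-2\int\langle H,Y_0^\perp\rangle$ has two factors of order $t$. Since $u$ is arbitrary, the linear term equals $\diver_\Gamma\sum_k\langle b_k,u\rangle e_k$, where $(e_k)$ is an orthonormal frame.

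This is also the linear term of $\diver_TY_1$, where $Y_1(\exp y)$ is the parallel transport of $\sum_k\langle b_k,y\rangle e_k$. Put $Y=Y_0+Y_1$ and $\chi=\chi_i$. By Taylor's theorem, all planes in $U$ satisfy
\begin{equation}\label{eq:Y}
|K^0-\ell J-\diver_TY|+|Y^\perp|^2\le C\chi^2(\tau^2+d^2).
\end{equation}
Note that the left side vanishes except over $\Gamma_4$.

Next we have, on $U_i$,
\begin{gather*}
\diver_T\nabla q\ge\tau^2-Cd^2,\qquad d^2\le\tfrac14|\nabla^\perp q|^2+d^2\tau^2,\\
|\langle\nabla^T\chi,\nabla^Tq\rangle|=|\langle\nabla^\perp\chi,\nabla^\perp q\rangle|\le C(\tau+d)|\nabla^\perp q| .
\end{gather*}
The first inequality holds because $\diver_T\nabla q=2\tau^2+O(d\tau+d^2)$, where the term linear in $d$ is absent since $\Gamma$ is minimal. The second follows from $|\nabla q|=2d$ and $|\nabla^Tq|\le2d\tau$. The third uses $\langle\nabla\chi,\nabla q\rangle=0$. For small $d_0$ they combine to
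\begin{equation}\label{eq:X}
\diver_T(\chi^2\nabla q)\ge\tfrac12\chi^2(\tau^2+d^2)-C|\nabla^\perp q|^2 .
\end{equation}
Let $Z=\lambda\chi^2\nabla q-Y$. We use $2\langle H,Z\rangle\ge-\frac14|H|^2-4|Z^\perp|^2$, together with \eqref{eq:Y} and \eqref{eq:X}. For large $\lambda$ we obtain on $U$
\[
K^0+\diver_TZ+2\langle H,Z\rangle\ge\ell J+\chi^2(\tau^2+d^2)-\tfrac14|H|^2-C_\lambda\mathbf 1_{U_i}|\nabla^\perp q|^2 .
\]
Extend $Z$ smoothly to $M$. Outside $U$ the left side is at least $-\frac14|H|^2-C$. Now integrate, and take $\Lambda^2=3C_\lambda$.
\end{proof}

\subsection{The conformal factor}

Multiplying $q$ by a cutoff, we get $\psi\in C^\infty(M)$ which equals $q$ on $U_1$, vanishes near the cusp, and has $\nabla\psi=0$ on $\Gamma$. For small $\sigma>0$ choose a smooth function $b$ with
\[
\spt b\subset\{d>\sigma\},\qquad b=1/\sigma\text{ on }\{d\ge2\sigma\}.
\]
Let $\omega_\sigma$ be the function given by Lemma \ref{lem:osc} for $b$, $\psi$ and $\ve=\sigma^5$. We put
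\[
\omega=\Lambda\psi+\omega_\sigma .
\]

\emph{Step 1: resolving the cusp.} Let $\zeta$ be a cutoff with small support which equals one near $z=0$. Put $f_t(z)=f_0(z)+(0,t\zeta(z)z,0)$. For small $t\ne0$ this is an immersion. Near $0$ it is holomorphic and lies in the region where $h$ is Euclidean, so the integrand in \eqref{eq:F} vanishes there. Elsewhere $f_t\to f_0$ smoothly. As $H=0$ and $\nabla\omega=0$ on $\Gamma$, we get $F(f_t)\to F_0$. The areas are bounded.

It remains to prove that, for small $\sigma$,
\begin{equation}\label{eq:goal}
F(f)>F_0\qquad\text{for all }f\in\mathcal S_2 .
\end{equation}
Then $(f_t)$ is a minimizing sequence, $\beta=2F_0-8\pi\in(4\pi,4\pi+\kappa)$, and $\beta$ is not attained. Suppose instead that along a sequence $\sigma\to0$ there are $f=f^\sigma\in\mathcal S_2$ with $F(f)\le F_0$. In what follows constants are independent of $\sigma$, and we pass to subsequences freely.

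\emph{Step 2: uniform bounds.} By Lemma \ref{lem:osc}(i),(ii),
\[
\int|\nabla^\perp\omega|^2d\mu\ge\int\big(\Lambda^2|\nabla^\perp\psi|^2+b^2\big)d\mu-C\sigma^5\N .
\]
Insert this in \eqref{eq:Flow} and apply Lemma \ref{lem:cal} with $i=1$. The term $C\mu(M\setminus U)$ is at most $\frac16\int b^2$ for small $\sigma$. Hence
\begin{equation}\label{eq:approx}
\int\big(\tfrac14|H|^2+\tfrac16b^2\big)d\mu+\int_U\big(\ell J+\chi_1^2(\tau^2+d^2)\big)d\mu\le F_0+C\sigma^5\N .
\end{equation}
The left side controls the area, as follows. Outside $U$ we have $1\le b^2$. In $U$ over $\Gamma_5$ we have $1\le C(\ell J+\tau^2)$. On the rest of $U$, take a cutoff $\zeta$ which equals one there and is supported in the Euclidean region. The first variation formula for $\zeta^2x$, where $x$ is the position vector, gives
\[
\int\zeta^2d\mu\le C\int(|H|^2+|\nabla\zeta|)\,d\mu ,
\]
and $\nabla\zeta$ is supported in the two regions already treated. Moreover $\int|A|^2=\int(4|H|^2+2K^0)-8\pi$. So \eqref{eq:approx} yields $\N\le C+C\sigma^5\N$. We conclude that
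\begin{equation}\label{eq:bounds}
\N\le C,\qquad\mu(\{d\ge2\sigma\})\le C\sigma^2 .
\end{equation}

\emph{Step 3: the surfaces approach $\Gamma$.} By \eqref{eq:F},
\[
F(f)\ge\int\big(K^0+2|H-\tfrac12\nabla^\perp\omega|^2\big)d\mu .
\]
The field $H-\frac12\nabla^\perp\omega$ differs from $\bar H-\frac12\nabla^\perp\omega_\sigma$ by a uniformly bounded field. If the areas tended to zero, Lemma \ref{lem:osc}(iii) would give $\liminf F(f)\ge8\pi>F_0$. So the areas are bounded from below. By \eqref{eq:bounds}, the surfaces meet $\{d<2\sigma\}$.

Suppose they also meet $\{d=\rho\}$ for a fixed small $\rho>0$. Fix a large integer $k$. By connectedness, there are $k$ disjoint balls of radius $\rho/(4k)$ in $\{d>2\sigma\}$ which are centered on the surface. Summing the second inequality of \eqref{eq:mono} gives $k\le C(k^2\sigma^2\rho^{-2}+1)$. This is false for large $k$ and small $\sigma$. Hence $\max d\circ f\to0$.

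\emph{Step 4: they cover $\Gamma$ once.} Fix $r\in(0,1)$. For small $\sigma$, the projection $\pi\circ f$ is defined on the part of the surface over $\Gamma_r$, and it is a proper map to $\Gamma_r$. The first variation formula for $\chi^2\nabla q$, with a suitable cutoff $\chi$, gives on this part
\[
\int\tau^2d\mu\le C_r\int(1+|H|)\,d\ d\mu\to0 .
\]
Let $J_*$ be the signed Jacobian of $\pi\circ f$. Then $|\nabla J_*|\le C_r(1+|A|)$, and the area of $\{|J_*|<\frac12\}$ tends to zero. By the coarea formula and the Cauchy--Schwarz inequality, there are $t_\pm\in(\frac14,\frac12)$ for which the sets $\{\pm J_*>t_\pm\}$ have perimeter tending to zero over $\Gamma_r$.

Let $N_\pm$ count the preimages of a point of $\Gamma_r$ in these two sets. These integer valued functions are bounded in $L^1$, and their total variation tends to zero. By Poincar\'e's inequality they converge in $L^1$ to constant integers $\theta_\pm\ge0$. By a diagonal argument we may take these independent of $r$. It follows that
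\[
\mu(\text{points over }\Gamma_r)\to(\theta_++\theta_-)\mathcal H^2(\Gamma_r),\qquad
\int_U\ell J\,d\mu\to(\theta_++\theta_-)F_0 ,
\]
and that $\pi\circ f$ has degree $\theta_+-\theta_-$ for small $\sigma$.

By \eqref{eq:approx}, $\theta_++\theta_-\le1$. By \eqref{eq:mono}, the area not over $\Gamma_r$ is small when $r$ is small. So the lower area bound of Step 3 excludes $\theta_++\theta_-=0$. The degree is therefore $\pm1$, the projection is onto $\Gamma_r$, and
\begin{equation}\label{eq:cover}
\int_U\ell J\,d\mu\ge F_0 .
\end{equation}

\emph{Step 5: removing the error term.} From \eqref{eq:approx} and \eqref{eq:cover} we get
\[
\int|H|^2d\mu+\int_U\chi_1^2d^2\,d\mu\le C\sigma^5 .
\]
Suppose the surface contains a point $x\in U_2$ with $d(x)\ge\sigma$. On $B_{\sigma/2}(x)$ we have $\chi_1=1$ and $d\ge\sigma/2$. By \eqref{eq:mono}, this ball contains area at least $c\sigma^2$. Then $\int\chi_1^2d^2\ge c\sigma^4$, which is impossible for small $\sigma$.

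Hence $\omega=\Lambda q$ near the part of the surface in $U_2$. Now use \eqref{eq:Flow}, Lemma \ref{lem:cal} with $i=2$, and \eqref{eq:cover}. The surface lies in $U$, so there is no error term:
\[
F_0\ge F(f)\ge F_0+\int\big(\tfrac14|H|^2+\chi_2^2d^2\big)\,d\mu .
\]
Thus $f$ is minimal, and its part over $\Gamma_4$ is contained in $\Gamma$.

Let $O$ be the open part of $U$ which is not over $\overline\Gamma_6$. It is Euclidean. Let $\Sigma'$ be a component of $f^{-1}(O)$ which contains a point over $\Gamma_5$. Minimal surfaces in $O$ are real analytic. So the polynomial equations of the cuspidal curve, which hold on an open subset of $\Sigma'$, hold on all of $\Sigma'$. The map $f:\Sigma'\to\Gamma\cap O$ into a topological disc is locally injective and proper. It is therefore open and closed, hence onto. But then $\Gamma$ is a $C^1$ embedded disc near the cusp, whereas its area density there is two. This contradiction proves \eqref{eq:goal} and Theorem \ref{thm:cex}. \qed

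\section{Appendix}

\subsection{Charts and compactness}

\begin{lem}\label{lem:chart}
Let $f:\Sigma\to\R^N$ be a $C^1$ immersion of a closed manifold, with $|P-P(x)|\le\tau\le\frac1{10}$ on $\B_r(x)$. Then there is an embedding $s$ of the ball $B_{r/2}$ in the tangent plane at $x$ into $\B_r(x)$ such that
\[
f(s(z))=f(x)+z+u(z),\qquad|Du|\le2\tau ,
\]
with $u$ normal to that plane. Moreover $s(B_t)\supset\B_t(x)$ for $t\le r/2$.
\end{lem}

\begin{proof}
On $\B_r(x)$ the map $P(x)(f-f(x))$ is a local diffeomorphism. It does not increase lengths, and it decreases them at most by the factor $\sqrt{1-\tau^2}$. So radial segments in $B_{r/2}$ lift, and the lifts define $s$. A path from $x$ of length less than $t$ projects into $B_t$. By uniqueness of lifts it lies in $s(B_t)$.
\end{proof}

\begin{thm}\label{thm:cpt}
Let $f_k:\Sigma_k\to\R^N$ be immersions of closed connected $m$-manifolds into a fixed bounded set.
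\begin{itemize}
\item[\rm(i)] Suppose that the volumes and the norms $\|\bar A\|_{L^p}$ are bounded, where $p>m$. Then along a subsequence the $\Sigma_k$ are diffeomorphic, and after reparametrization the $f_k$ converge in $C^1$ to a $W^{2,p}$ immersion.
\item[\rm(ii)] Suppose that every point is the center of a chart of fixed radius with a fixed $C^{1,\alpha}$ bound, and let $x_k\in\Sigma_k$. Then a subsequence converges in the pointed $C^1$ sense to a complete, connected $C^{1,\alpha}$ immersion $f:\Sigma\to\R^N$. That is, there are base point preserving embeddings $\varphi_k$ of an exhaustion of $\Sigma$ into $\Sigma_k$ with $f_k\circ\varphi_k\to f$ in $C^1_{\rm loc}$. If the volumes are bounded, then $\Sigma$ is compact. If $\Sigma$ is compact, then $\varphi_k$ is a diffeomorphism for large $k$.
\end{itemize}
\end{thm}

Part (i) is \cite[Theorem 1.1]{Br}. Part (ii) is the pointed form of Langer's argument \cite{La}, compare \cite{Co}. It follows by applying the convergence theorem for manifolds with uniform $C^{0,\alpha}$ charts \cite[Theorem 11.3.6]{Pe} to the graph charts, together with the Arzel\`a--Ascoli theorem.

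In a graph representation, $A$ is an affine function of $D^2u$ with coefficients continuous in $(z,u,Du)$. Hence the integrals of $|A|^m$ and $|A|^p$ are lower semicontinuous under these convergences.

\subsection{An oscillating conformal factor}

The last lemma produces a function which charges all surfaces for their area, but whose gradient averages out along them.

\begin{lem}\label{lem:osc}
Let $M\subset\R^N$ be closed with $n\ge3$, let $b,\psi\in C^\infty(M)$, and let $\ve>0$. There is $\omega\in C^\infty(M)$ with $\spt\omega\subset\spt b$ such that every $f\in\mathcal S_2$ satisfies, with $\N=\int(1+|A|^2)\,d\mu$,
\begin{itemize}
\item[\rm(i)] $\int|\nabla^\perp\omega|^2\,d\mu\ge\int b^2\,d\mu-\ve\N$,
\item[\rm(ii)] $\big|\int\langle\nabla^\perp\omega,\nabla\psi\rangle\,d\mu\big|\le\ve\N$,
\item[\rm(iii)] $\int|\bar H-\frac12\nabla^\perp\omega|^2\,d\mu\ge4\pi-\ve\N$.
\end{itemize}
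\end{lem}

\begin{proof}
Let $K$ be a large multiple of $N$. Choose $\xi_1,\dots,\xi_K\in\R^N$ whose coordinates are algebraically independent over $\mathbb Q$, and which are close to the standard basis repeated $K/N$ times. Then $|\xi_k|\le2$ and $\frac1K\sum_k\langle\xi_k,v\rangle^2\ge\frac{|v|^2}{2N}$ for all $v$. Put
\[
\omega(x)=\sqrt{\frac{8N}K}\ \frac{b(x)}j\sum_{k=1}^K\sin(j\langle\xi_k,x\rangle).
\]
Write $C_K$ for constants which may depend on $K$ and $b$ but not on $j\ge1$. Then $|\nabla\omega|\le C_K$, and up to an error $C_K/j$,
\begin{equation}\label{eq:grad}
\nabla^\perp\omega=\sqrt{\frac{8N}K}\ b\sum_k\cos(j\langle\xi_k,x\rangle)\,\xi_k^\perp .
\end{equation}
Here $\xi_k^\perp$ is the projection to the normal space of the surface in $M$.

Given a $2$-plane $T\subset\R^N$, consider those vectors $\xi_k$ and $\xi_k\pm\xi_l$ ($k\ne l$) which are orthogonal to $T$. By algebraic independence, any $N$ rationally independent combinations of the $\xi_k$ span $\R^N$. So the coefficient vectors of the combinations under consideration span a space of dimension less than $N$. They therefore involve only indices from a set $I$ with at most $2N$ elements. The same set $I$ serves for all planes near $T$. Take a finite partition of unity on the Grassmannian, with one such set $I$ for each of its members.

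Suppose $\Phi(x,T)$ is supported where the tangential part $\xi^T$ of a vector $\xi$ is bounded away from zero. Apply the divergence theorem to the tangent field $\Phi e^{ij\langle\xi,x\rangle}\xi^T/|\xi^T|^2$. This gives
\begin{equation}\label{eq:ibp}
\Big|\int\Phi\,e^{ij\langle\xi,x\rangle}\,d\mu\Big|\le\frac Cj\|\Phi\|_{C^1}\int(1+|\bar A|)\,d\mu\le\frac Cj\|\Phi\|_{C^1}\N .
\end{equation}
Now square \eqref{eq:grad}, expand the products of cosines, and insert the partition of unity. The nonoscillating part is $\frac{4N}Kb^2\sum_k|\xi_k^\perp|^2\ge2b^2$. The oscillating terms with both indices in $I$ contribute at most $C(N)b^2/K$. All other terms are estimated by \eqref{eq:ibp}. Hence
\[
\int|\nabla^\perp\omega|^2d\mu\ge\Big(2-\frac{C(N)}K\Big)\int b^2d\mu-\frac{C_K}j\N .
\]
In the same way, every $C^1$ vector field $X$ satisfies
\begin{equation}\label{eq:weak}
\Big|\int\langle\nabla^\perp\omega,X\rangle\,d\mu\Big|\le\frac{C(N)\max|b|}{\sqrt K}\int|X|\,d\mu+\frac{C_K}j\|X\|_{C^1}\N .
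\end{equation}
Choosing first $K$ and then $j$ large gives (i) and (ii).

For (iii), let $x_0$ lie on the surface and put $X=(x-x_0)/|x-x_0|^2$. The monotonicity identity behind the Li--Yau inequality \cite{LY,Si} gives
\[
-4\int\big(\langle\bar H,X\rangle+|X^\perp|^2\big)\,d\mu\ge4\pi ,
\]
where $X^\perp$ is the normal part in $\R^N$. Every normal vector $G$ satisfies $|G|^2\ge-4\langle G,X\rangle-4|X^\perp|^2$. Therefore
\[
\int|\bar H-\tfrac12\nabla^\perp\omega|^2d\mu\ge4\pi+2\int\langle\nabla^\perp\omega,X\rangle\,d\mu .
\]
By the first inequality in \eqref{eq:mono}, $\int_{B_r(x_0)}|X|\,d\mu\le Cr\N$ and $\int|X|\,d\mu\le C\N$. Split $X$ by a cutoff at radius $r$. Use $|\nabla\omega|\le C_K$ for the inner part and \eqref{eq:weak} for the outer part. The last integral is then bounded in absolute value by
\[
\Big(\frac{C\max|b|}{\sqrt K}+C_Kr+\frac{C_K}{jr^2}\Big)\N .
\]
Choosing $K$ large, then $r$ small, and then $j$ large proves (iii).
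\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{An} M.~Anderson, \emph{The compactification of a minimal submanifold in Euclidean space by the Gauss map}, IH\'ES preprint (1984).
\bibitem{BK} V.~Bangert, E.~Kuwert, \emph{An area bound for surfaces in Riemannian manifolds}, arXiv:1907.03457.
\bibitem{BLMR} Y.~Bernard, T.~Lan, D.~Martino, T.~Rivi\`ere, \emph{The regularity of critical points to scale-invariant curvature energies in dimension 4}, arXiv:2511.01765.
\bibitem{Br} P.~Breuning, \emph{Immersions with bounded second fundamental form}, J. Geom. Anal. 25 (2015); arXiv:1201.4562.
\bibitem{Ch} B.-Y.~Chen, \emph{On the total curvature of immersed manifolds, I}, Amer. J. Math. 93 (1971), 148--162.
\bibitem{Co} A.~Cooper, \emph{A compactness theorem for the second fundamental form}, arXiv:1006.5697.
\bibitem{GT} D.~Gilbarg, N.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
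\bibitem{KLL} E.~Kuwert, T.~Lamm, Y.~Li, \emph{Two-dimensional curvature functionals with superquadratic growth}, arXiv:1108.5855.
\bibitem{KMS} E.~Kuwert, A.~Mondino, J.~Schygulla, \emph{Existence of immersed spheres minimizing curvature functionals in compact 3-manifolds}, Math. Ann. 359 (2014); arXiv:1111.4893.
\bibitem{Lan} T.~Lan, \emph{Regularity of critical immersions for scale-invariant curvature energies in even dimensions}, arXiv:2609.39606.
\bibitem{La} J.~Langer, \emph{A compactness theorem for surfaces with $L_p$-bounded second fundamental form}, Math. Ann. 270 (1985), 223--234.
\bibitem{LY} P.~Li, S.-T.~Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.
\bibitem{MaR} D.~Martino, T.~Rivi\`ere, \emph{Weak immersions with second fundamental form in a critical Sobolev space}, arXiv:2510.10594.
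\bibitem{Mo} A.~Mondino, \emph{Existence of integral $m$-varifolds minimizing $\int|A|^p$ and $\int|H|^p$, $p>m$, in Riemannian manifolds}, arXiv:1010.4514.
\bibitem{MR} A.~Mondino, T.~Rivi\`ere, \emph{Willmore spheres in compact Riemannian manifolds}, Adv. Math. 232 (2013); arXiv:1203.5501.
\bibitem{MW} T.~Murphy, F.~Wilhelm, \emph{Random manifolds have no totally geodesic submanifolds}, arXiv:1703.09240.
\bibitem{Pe} P.~Petersen, \emph{Riemannian geometry}, third edition, Springer, 2016.
\bibitem{SU} J.~Sacks, K.~Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. 113 (1981), 1--24.
\bibitem{Sc} R.~Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. 18 (1983), 791--809.
\bibitem{Si} L.~Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993), 281--326.
\end{thebibliography}

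\end{document}
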